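\documentclass[12pt,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wf}{\mathring{W}}
\newcommand{\Qf}{\mathring{Q}^\vee}
\newcommand{\Thk}{\widetilde{Th}{}^k}
\newcommand{\hR}{\hat{R}}
\newcommand{\hY}{\hat{Y}}

\begin{document}

\begin{center}
{\large\textbf{The Affine Weyl Vector and the Action of\\
the Elliptic Ruijsenaars Operators on Theta Functions}}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{18pt}
\underline{ABSTRACT}
\end{center}

We give a short proof of Komori's theorem that the elliptic Ruijsenaars
operators of an affine root system preserve the span of the characters of
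level $k$. The proof rests on one lemma: an $R$-matrix reflects the
characteristic of a theta function. The same lemma gives the Yang--Baxter
equation for all root systems at once. We also point out two restrictions
which are missing from the original statement and cannot be dropped.

\section{Introduction}

The commuting difference operators of Ruijsenaars \cite{Ru} were extended to
other root systems by Komori and Hikami \cite{KH98} and by Komori \cite{Ko}.
Following Cherednik \cite{Ch}, they obtained operators $\hY^\lambda$ as
products of a translation and of $R$-matrices of Shibukawa--Ueno type
\cite{SU}. Invariant spaces of affine characters were found for $A^{(1)}_l$
in \cite{Ha} and for $C^{(1)}_2$ in \cite{HIK}. The general result is
\cite[Theorem 7.5]{Ko}. It says that, for a suitable step $\kappa$, the
operator $\hY^\lambda$ equals a product $\bar Y^\lambda$ of modified
$R$-matrices and acts on the Weyl group invariant theta functions of level $k$.

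The only proof for all affine types that we know of is the one in \cite{Ko}.
There $\bar Y^\lambda$ is compared with $\hY^\lambda$ through a sequence of
auxiliary shifts, with a separate rule for the root $\alpha_0$. The total shift
is then evaluated by means of explicit inversion sets, Schur's lemma and the
quasi-minuscule weight, with a separate calculation for $A^{(2)}_{2l}$. Weyl
group invariance is derived from a unitarity relation and from the Yang--Baxter
equation, which is checked case by case.

We keep the $R$-matrices fixed and let the space of theta functions vary. Its
characteristic is regarded as an affine weight of level $k\kappa$, and each
$R$-matrix reflects this weight. The condition on $\kappa$ says exactly that
the affine Weyl vector has level $k\kappa$, and the theorem is read off by
moving this vector along a reduced word. All the calculations listed above,
and the unitarity relation, become unnecessary. We use standard facts on
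affine Weyl groups, together with the parity, zeros and quasi-periodicity of
Jacobi's function $\vartheta_1$. From \cite{Ko} we take only definitions.

Several ingredients have earlier sources. The cancellation of the poles of one
$R$-matrix on theta functions goes back to Felder and Pasquier \cite{FP}, and
is the idea of \cite[Proposition 7.1]{Ko}. For finite Weyl groups, closely
related operators satisfy the braid relations by Rim\'anyi and Weber
\cite{RW}, and Zhao and Zhong \cite{ZZ} let them act on the Poincar\'e bundle
translated by the Weyl vector. Our proof of the Yang--Baxter equation uses the
analysis of leading coefficients of Ginzburg, Kapranov and Vasserot
\cite{GKV}. As in Rains \cite{Ra}, we control residues through the action on
local holomorphic functions. No result of these papers is assumed.

The statement in \cite{Ko} needs two corrections. In type $A^{(2)}_{2l}$ with
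$k$ odd, two of the coupling constants have to be set to zero. (The
$A^{(2)}_{2l}$ result is quoted for even $k$ in \cite{Ta}.) For nonreal
couplings, the operator itself may be singular at isolated values of the
modulus $\tau$. We give counterexamples of both kinds, and prove the theorem
in all other cases.

Section 2 fixes the notation. Section 3 introduces the $R$-matrices and proves
the basic lemma. In section 4 we show that $\hY^\lambda$ is well defined and
preserves symmetric functions. The main theorem (Theorem \ref{thm:main}) is
proved in section 5, and section 6 contains some remarks. The counterexamples
are in the Appendix.

The mechanism is already visible in type $A^{(1)}_{l-1}$, where
$k\kappa=l\mu$ and the first operator is
\begin{equation}
 \hR_{\epsilon_1-\epsilon_2}\cdots\hR_{\epsilon_1-\epsilon_l}\,t_\lambda,
 \qquad \lambda=-\frac1l\sum_{j=2}^l(\epsilon_1-\epsilon_j).
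\end{equation}
The translation changes the characteristic from $0$ to
$k\kappa\lambda=-\mu\sum_j(\epsilon_1-\epsilon_j)$. Each $R$-matrix then
removes one summand without creating a pole.

\section{Affine Root Systems}

We use the conventions of \cite[Chapter 6]{Kac} for an affine Lie algebra of
arbitrary type, and identify $\mathfrak h$ with $\mathfrak h^*$ by the
normalized form $(.|.)$. Let $\alpha_0,\dots,\alpha_l$ be the simple roots,
$\Lambda_0,\dots,\Lambda_l$ the fundamental weights and $\Delta^{re}$ the set
of real roots. We write $\alpha^\vee=2\alpha/|\alpha|^2$, so that the null root
is $\delta=\sum a_i^\vee\alpha_i^\vee$. If $V$ is the complex span of
$\alpha_1,\dots,\alpha_l$, then
$\mathfrak h^*=V\oplus\C\Lambda_0\oplus\C\delta$. The component of $\eta$ in
$V$ is denoted by $\bar\eta$, and $(\eta|\delta)$ is the \emph{level} of
$\eta$.

Let $\Wf$ and $\Qf\subset V$ be the Weyl group and the coroot lattice of the
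finite root system. For $\lambda\in V$ the translation $t_\lambda$ satisfies
\begin{equation}\label{eq:t}
 t_\lambda\eta\equiv\eta+(\eta|\delta)\lambda \pmod{\C\delta},\qquad
 t_\lambda\alpha=\alpha-(\alpha|\lambda)\delta\quad(\alpha\in\Delta^{re}).
\end{equation}
The affine Weyl group, generated by the reflections $r_i=r_{\alpha_i}$, is
$\Wf\ltimes T_M$ for a lattice $M\subset V$. The extended group is
$\widehat W=\Wf\ltimes T_{\widehat M}$, where $\widehat M$ consists of all
$\lambda$ such that $t_\lambda$ permutes $\Delta^{re}$. We put
$\widehat M_-=\{\lambda\in\widehat M\mid(\lambda|\alpha_j)\le0,\ 1\le j\le l\}$.

Every $w\in\widehat W$ has a reduced expression
$w=r_{i_1}\cdots r_{i_\ell}\,\omega$, where $\ell=\ell(w)$ and $\omega$
permutes the simple roots. Given one, we set
\begin{equation}\label{eq:word}
 w_n=r_{i_1}\cdots r_{i_n},\qquad \alpha^n=w_{n-1}\alpha_{i_n}.
\end{equation}
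The following facts are standard \cite{Bo,Kac}. The roots
$\alpha^1,\dots,\alpha^\ell$ enumerate
$\Delta_w=\{\alpha>0\mid w^{-1}\alpha<0\}$. For a positive real root $\alpha$
we have $\ell(r_\alpha w)<\ell(w)$ if $\alpha\in\Delta_w$, and
$\ell(r_\alpha w)>\ell(w)$ otherwise. Any two reduced expressions of $w$ are
connected by braid moves.

Fix $\widehat W$-invariant constants $\mu_\alpha\in\C$. If
$\Lambda\in\mathfrak h^*$ satisfies $(\Lambda|\alpha_i^\vee)=\mu_{\alpha_i}$
for $i=i_1,\dots,i_\ell$, then \eqref{eq:word} gives
\begin{equation}\label{eq:chain}
 \bigl(w_{n-1}\Lambda\,\big|\,(\alpha^n)^\vee\bigr)=\mu_{\alpha^n},\qquad
 w_n\Lambda=r_{\alpha^n}w_{n-1}\Lambda=w_{n-1}\Lambda-\mu_{\alpha^n}\alpha^n .
\end{equation}
The main example is the \emph{affine Weyl vector}
\begin{equation}
 \rho=\sum_{i=0}^l\mu_{\alpha_i}\Lambda_i,\qquad\text{of level}\quad
 h^\vee_\mu=\sum_{i=0}^l a_i^\vee\mu_{\alpha_i}.
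\end{equation}
Its projection $\bar\rho$ is the vector $\mathring\rho_\mu$ of \cite{Ko}. The
vectors $\omega\rho$ and $\rho$ have the same pairing with every simple coroot,
so they agree modulo $\C\delta$. Hence
\begin{equation}\label{eq:end}
 w_\ell\,\rho\equiv w\rho\pmod{\C\delta}.
\end{equation}

\section{Elliptic $R$-matrices}

Put $e(y)=\exp(2\pi iy)$. We use the coordinates
$h=2\pi i(x-\tau\Lambda_0+u\delta)$ on $\mathfrak h$, with $x\in V$ and
$\operatorname{Im}\tau>0$. All our operators move only $x$.

Fix $\kappa\in\C$. The group $\widehat W$ acts on $V$, with $\Wf$ acting
linearly and $t_\lambda x=x-\kappa\tau\lambda$. It acts on functions by
$(wf)(x)=f(w^{-1}x)$. For a real root $\alpha=\bar\alpha+n\delta$ let
\begin{equation}
 z_\alpha(x)=(\alpha|x-\kappa\tau\Lambda_0)=(\bar\alpha|x)-n\kappa\tau .
\end{equation}
Then $wz_\alpha=z_{w\alpha}$ and $r_\alpha x=x-z_\alpha(x)\bar\alpha^\vee$.

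Let $N_\alpha$ be the finite nonempty set of pairs $(a,b)$ of positive numbers
with
\begin{equation}\label{eq:N}
 (\alpha|\Qf)\subset a\Z,\qquad (\alpha|M)\subset b\Z,\qquad
 a\bar\alpha^\vee\in\Qf,\qquad b\bar\alpha^\vee\in M .
\end{equation}
Fix $\widehat W$-invariant constants $\zeta^{a,b}_\alpha\in\C$ and a spectral
parameter $\xi\in V$. The $R$-matrices are
\begin{gather}
 \hR_\alpha=H_\alpha(\mu_\alpha)-H_\alpha\bigl((\xi|\alpha^\vee)\bigr)\,r_\alpha,
 \label{eq:R}\\
 H_\alpha(\nu)=\sum_{(a,b)\in N_\alpha}\zeta^{a,b}_\alpha\,
 \frac{\vartheta(b\mu_\alpha\tau)}{\vartheta(b\nu\tau)}\,
 \frac{\vartheta(z_\alpha/a+b\nu\tau)}{\vartheta(z_\alpha/a)},
 \qquad \vartheta(y)=\vartheta_1(y;b\tau/a).
 \label{eq:H}
\end{gather}
This is the general family of \cite[Theorem 5.2]{Ko}, whose pairs
$(m_\alpha,n_\alpha)$ correspond to $a=1/m_\alpha$ and
$b=n_\alpha\gamma_\alpha/m_\alpha$. Conjugation by $w\in\widehat W$ replaces
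$\alpha$ by $w\alpha$ and the weight $\xi$ by $\overline{w\xi}$. In particular
$t_\lambda\hR_\alpha=\hR_{t_\lambda\alpha}\,t_\lambda$ for
$\lambda\in\widehat M$.

The definition presupposes that none of the denominators $\vartheta(b\nu\tau)$
occurring in \eqref{eq:R} vanishes identically in $\tau$. There are finitely
many of them, so their zeros form a discrete set $\Sigma$ in the upper half
plane. This set is empty when the $\mu_\alpha$ and $\xi$ are real. In this
section and the next we take $\tau\notin\Sigma$.

The function $\vartheta$ is odd, and its zeros are simple and form the lattice
$\Z+\Z b\tau/a$. For $p\in a\Z$ and $q\in b\Z$ it satisfies
\begin{equation}\label{eq:qp}
 \vartheta\bigl(y+(p+q\tau)/a\bigr)=C\,e(-qy/b)\,\vartheta(y),
\end{equation}
where $C\ne0$ does not depend on $y$. Thus $H_\alpha(\nu)$ has at most simple
poles, along the hyperplanes $z_\alpha=p+q\tau$. We call these hyperplanes,
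for all $(a,b)\in N_\alpha$, the \emph{mirrors} of $\alpha$.

\begin{defn}
Let $k\in\Z_{\ge0}$, $\eta\in\mathfrak h^*$ and $L=\Qf+\tau M$. A meromorphic
function $f$ on an $L$-stable open subset of $V$ has type $(k,\eta)$ if, for
all $\gamma\in\Qf$ and $\beta\in M$,
\begin{equation}\label{eq:type}
 f(x+\gamma+\tau\beta)
 =e\Bigl(-k(\beta|x)-\frac{k\tau}2|\beta|^2-\tau(\beta|\eta)\Bigr)f(x).
\end{equation}
\end{defn}

The characteristic $\eta$ enters only through $\bar\eta$, and types add under
multiplication. By \eqref{eq:N} and \eqref{eq:qp}, $H_\alpha(\nu)$ has type
$(0,\nu\alpha)$. If $f$ has type $(k,\eta)$, then $t_\lambda f$ has type
$(k,\eta+k\kappa\lambda)$, and $wf$ has type $(k,w\eta)$ for $w\in\Wf$.
Comparing with \eqref{eq:t}, we see that \emph{if $\eta$ is chosen of level
$k\kappa$, then $wf$ has type $(k,w\eta)$ for every $w\in\widehat W$.}

We shall need the condition
\begin{equation}\label{eq:P}
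 2kab/|\alpha|^2\in\Z\qquad\text{whenever}\quad\zeta^{a,b}_\alpha\ne0 .
\end{equation}
It is automatic unless the root system is $A^{(2)}_{2l}$ and $k$ is odd. In
that case it says that two of the constants $\zeta$ vanish (Lemma
\ref{lm:parity}).

\begin{lm}\label{lm:basic}
Let $\Lambda$ have level $k\kappa$ and satisfy
$(\Lambda|\alpha^\vee)=\mu_\alpha$. Let $f$ have type
$(k,\xi+r_\alpha\Lambda)$ on an open set stable under $L$ and $r_\alpha$. Then
both terms of $\hR_\alpha f$ have type $(k,\xi+\Lambda)$. If $f$ is holomorphic
and \eqref{eq:P} holds, then $\hR_\alpha f$ is holomorphic.
\end{lm}

\begin{proof}
Write $\mu=\mu_\alpha$, $\nu=(\xi|\alpha^\vee)$ and
$\eta=\xi+r_\alpha\Lambda$. Then $(\eta|\alpha^\vee)=\nu-\mu$. The two terms
have characteristics $\eta+\mu\alpha$ and $r_\alpha\eta+\nu\alpha$, and both
are equal to $\xi+\Lambda$.

For holomorphy it suffices to treat one summand of \eqref{eq:H}, with
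$\zeta^{a,b}_\alpha=1$. Let $z_\alpha(x)=p+q\tau$ with $p\in a\Z$ and
$q\in b\Z$. Then $r_\alpha x=x+\gamma+\tau\beta$, where
$\gamma=-p\bar\alpha^\vee\in\Qf$ and $\beta=-q\bar\alpha^\vee\in M$. If
$\alpha=\bar\alpha+n\delta$, the exponent in \eqref{eq:type} is
\[
 \frac{2kq}{|\alpha|^2}(p+q\tau+n\kappa\tau)-\frac{2kq^2\tau}{|\alpha|^2}
 +q\tau(\eta|\bar\alpha^\vee)
 =\frac{2kpq}{|\alpha|^2}+q\tau(\eta|\alpha^\vee).
\]
By \eqref{eq:qp}, the value at $x$ of the holomorphic function
$\vartheta(z_\alpha/a)\hR_\alpha f$ is therefore
\begin{multline}\label{eq:res}
 C\vartheta(b\mu\tau)\bigl(e(-q\mu\tau)f(x)-e(-q\nu\tau)f(r_\alpha x)\bigr)\\
 =C\vartheta(b\mu\tau)\,e(-q\mu\tau)\bigl(1-e(2kpq/|\alpha|^2)\bigr)f(x).
\end{multline}
This vanishes by \eqref{eq:P}, so the simple zeros of $\vartheta(z_\alpha/a)$
cancel.
\end{proof}

The same division shows that $\hR_\alpha f$ is jointly holomorphic in
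$(x,\tau)$ if $f$ is. Applying the lemma along the chain \eqref{eq:chain}, we
obtain the following.

\begin{cor}\label{cor:chain}
In the notation \eqref{eq:word}, let $\Lambda$ have level $k\kappa$ and satisfy
$(\Lambda|\alpha_i^\vee)=\mu_{\alpha_i}$ for $i=i_1,\dots,i_\ell$. Then each
term in the expansion of $\hR_{\alpha^1}\cdots\hR_{\alpha^\ell}$ takes type
$(k,\xi+w_\ell\Lambda)$ to type $(k,\xi+\Lambda)$. Under \eqref{eq:P}, the
product takes holomorphic functions of the first type to holomorphic
functions, on any open set stable under $L$ and $r_{i_1},\dots,r_{i_\ell}$.
\end{cor}

\section{Elliptic Difference Operators}

The definition of the difference operators relies on the Yang--Baxter
equation. We deduce it from the case $k=0$ of Corollary \ref{cor:chain}, in
which \eqref{eq:P} is no restriction.

\begin{prop}\label{prop:YB}
The product $\hR_w=\hR_{\alpha^1}\cdots\hR_{\alpha^\ell}$ does not depend on
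the reduced expression of $w\in\widehat W$.
\end{prop}

\begin{proof}
By braid moves and conjugation, we may assume that $w$ is the longest element
of a finite group $W'=\langle r_i,r_j\rangle$. Note that an element of $W'$ is
determined by its linear part. By analytic continuation we may take
$\xi,\mu,\zeta$ generic. Then $H_\alpha(\mu_\alpha)$ has a pole along every
mirror of $\alpha$.

For either reduced expression, with $\nu_n=(\xi|(\alpha^n)^\vee)$, we have the
ordered product
\[
 \hR_{\alpha^1}\cdots\hR_{\alpha^\ell}\,w=\prod_{n=1}^{\ell}
 \bigl(H_{\alpha_{i_n}}(\mu_{\alpha_{i_n}})\,r_{i_n}-H_{\alpha_{i_n}}(\nu_n)\bigr).
\]
Put $h_v=\prod_{\alpha\in\Delta_v}H_\alpha(\mu_\alpha)$, and expand from left
to right. A step from $v$ to $vr_m$ contributes the factor
$H_{v\alpha_m}(\mu_{v\alpha_m})$, and
$\Delta_{vr_m}\subset\Delta_v\cup\{v\alpha_m\}$. So every term ending in $v$
contains $h_v$ as a subproduct. The only term ending in $w$ is $h_w\,w$. Hence,
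if $E=\sum_{v\in W'}c_v\,v$ is the difference of the two expansions, then
$c_w=0$, and $c_v/h_v$ is holomorphic off the mirrors of the roots in
$\Delta_w$.

Choose $\Lambda\in V$ with $(\Lambda|\alpha_m^\vee)=\mu_{\alpha_m}$ for
$m=i,j$. By Corollary \ref{cor:chain}, each term of $E$ takes type
$(0,w^{-1}\xi+\Lambda)$ to type $(0,\xi+\Lambda)$, and $E$ takes holomorphic
functions of the first type to holomorphic functions. By \eqref{eq:chain},
$h_v$ has type $(0,\Lambda-v\Lambda)$. So $c_v/h_v$ has type
$(0,\xi-vw^{-1}\xi)$.

Suppose that $E\neq0$, and take $v$ of maximal length with $c_v\ne0$. We claim
that $c_v/h_v$ is entire. Let $x_0$ be a generic point of a mirror $y=0$, where
$y=z_\alpha-p-q\tau$ and $\alpha\in\Delta_w$. The stabilizer of $x_0+L$ in $W'$
is $\{1,r_\alpha\}$, since no other linear part fixes $\bar\alpha^\perp$
pointwise. Let $B$ be a small ball around $x_0$ and $\phi$ a holomorphic
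function on $B$. Define $f$ of type $(0,w^{-1}\xi+\Lambda)$ on $W'B+L$ by
requiring $vf=\phi$ on $B$ and $f=0$ outside $v^{-1}B+L$. On $B$ we then have
\[
 Ef=c_v\,\phi+C'c_{r_\alpha v}\,(\phi\circ s),
\]
where $s$ is the reflection in the mirror and $C'$ is a constant independent
of $\phi$. Taking $\phi=1$ and $\phi=y$ shows that $c_v+C'c_{r_\alpha v}$ and
$y\,(c_v-C'c_{r_\alpha v})$ are holomorphic. Thus $c_v$ has at most a simple
pole along the mirror. If $\alpha\in\Delta_v$, division by $h_v$ removes this
pole. If $\alpha\notin\Delta_v$, then $c_{r_\alpha v}=0$ by maximality, so
$c_v$ is regular at $x_0$, while $h_v(x_0)\neq0$. This proves the claim.

An entire function of type $(0,\eta)$ is a Fourier series in the $e((\chi|x))$,
with $\chi$ in the lattice dual to $\Qf$. By \eqref{eq:type}, a nonzero
coefficient forces $\tau(\chi+\eta|M)\subset\Z$, which leaves countably many
possibilities for $\bar\eta$. But $v\ne w$, so $\overline{\xi-vw^{-1}\xi}$ is a
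nonzero linear function of the generic vector $\xi$. Hence $c_v=0$, a
contradiction.
\end{proof}

\begin{defn}
The elliptic Ruijsenaars operators are
$\hY^\lambda=\hR_{t_\lambda}t_\lambda$, for $\lambda\in\widehat M_-$.
\end{defn}

\begin{prop}\label{prop:sym}
If $\xi=-\bar\rho$, then $\hY^\lambda$ preserves the space of $\Wf$-invariant
meromorphic functions.
\end{prop}

\begin{proof}
Let $1\le j\le l$ and $H=H_{\alpha_j}(\mu_{\alpha_j})$. By continuity in $\mu$
and $\zeta$, with $\kappa$ fixed, we may assume $H\ne0$. Since
$(\xi|\alpha_j^\vee)=-\mu_{\alpha_j}$ and $\vartheta$ is odd,
\begin{equation}\label{eq:proj}
 \hR_{\alpha_j}=(1+r_j)\circ H .
\end{equation}
So the image of $\hR_{\alpha_j}$ is exactly the space of $r_j$-invariant
meromorphic functions. From $(\lambda|\alpha_j)\le0$ and \eqref{eq:t} we get
$t_\lambda\alpha_j>0$ and $(t_\lambda r_j)^{-1}\alpha_j<0$. Thus
$\ell(t_\lambda r_j)=\ell(t_\lambda)+1$, and $t_\lambda r_j$ has a reduced
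expression beginning with $r_j$. By Proposition \ref{prop:YB},
\[
 \hY^\lambda\hR_{\alpha_j}
 =\hR_{t_\lambda}\hR_{t_\lambda\alpha_j}\,t_\lambda
 =\hR_{t_\lambda r_j}\,t_\lambda=\hR_{\alpha_j}X
\]
for some operator $X$. Hence $\hY^\lambda$ preserves the image of
$\hR_{\alpha_j}$.
\end{proof}

\section{Action on Theta Functions of Level $k$}

Let $k\geq1$. The space $\Thk$ of theta functions of level $k$ consists of the
functions $e(ku)f(x,\tau)$, where $f$ is holomorphic for $x\in V$,
$\operatorname{Im}\tau>0$, and has type $(k,0)$. It is a module over the ring
$\mathscr O$ of holomorphic functions of $\tau$.

We recall the modified $R$-matrices, which occur in the statement of the
theorem. Let $(S_\eta f)(x)=f(x+\tau\bar\eta/k)$, so that
$t_\lambda=S_{k\kappa\lambda}$. Let $\hR_{\bar\alpha}$ be the operator
\eqref{eq:R} with $z_\alpha$ and $r_\alpha$ replaced by $(\bar\alpha|x)$ and
$r_{\bar\alpha}$. For a reduced expression of $t_\lambda$, put
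\begin{equation}\label{eq:bar}
 \bar R_\alpha=S_{-\xi-\mu_\alpha\alpha/2}\,\hR_{\bar\alpha}\,
 S_{\xi-\mu_\alpha\alpha/2},\qquad
 \bar Y^\lambda=\bar R_{\alpha^1}\cdots\bar R_{\alpha^\ell}.
\end{equation}
(In \cite{Ko}, $S_\eta$ is written $t_{\bar\eta/h^\vee_\mu}$. A further
conjugation by a shift orthogonal to $\alpha$ is allowed there, and has no
effect.)

On $\Wf$-invariant functions, $\hY^\lambda$ acts as a finite sum of
translations with meromorphic coefficients. We call $\tau_0$ \emph{singular} if
one of these coefficients has a pole along the whole hypersurface
$\tau=\tau_0$. Singular values lie in $\Sigma$. In particular, there are none
when $\xi=-\bar\rho$ and the $\mu_\alpha$ are real.

\begin{thm}[cf.~{\cite[Theorem 7.5]{Ko}}]\label{thm:main}
Let $\kappa=h^\vee_\mu/k$, $\xi=-\bar\rho$ and $\lambda\in\widehat M_-$. Then
$\hY^\lambda=\bar Y^\lambda$. If \eqref{eq:P} holds and no value of $\tau$ is
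singular, then
\[
 \hY^\lambda=\bar Y^\lambda\in\End_{\mathscr O}\bigl((\Thk)^{\Wf}\bigr).
\]
If there are singular values, the same holds after they are removed from the
upper half plane.
\end{thm}

\begin{proof}
Take a reduced expression of $w=t_\lambda$. By the choice of $\kappa$, the
vector $\rho$ has level $k\kappa$. By the choice of $\xi$, together with
\eqref{eq:t} and \eqref{eq:end},
\begin{equation}\label{eq:ends}
 \overline{\xi+\rho}=0,\qquad \overline{\xi+w_\ell\rho}=k\kappa\lambda .
\end{equation}

Let $f$ be holomorphic, $\Wf$-invariant and of type $(k,0)$. Then
$t_\lambda f$ has type $(k,\xi+w_\ell\rho)$. By Corollary \ref{cor:chain},
$\hY^\lambda f$ has type $(k,\xi+\rho)$, that is, type $(k,0)$, and it is
holomorphic for $\tau\notin\Sigma$. Its only possible poles are thus
hypersurfaces $\tau=\tau_0$, and these can occur only for singular $\tau_0$. It
is $\Wf$-invariant by Proposition \ref{prop:sym}. The operator is
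$\mathscr O$-linear because it does not move $\tau$.

It remains to compare $\hY^\lambda$ with $\bar Y^\lambda$. For $\Lambda$ and
$\alpha$ as in Lemma \ref{lm:basic}, the weight $c=\Lambda-\mu_\alpha\alpha/2$
has level $k\kappa$ and is orthogonal to $\alpha$. Hence
$S_{-c}z_\alpha=(\bar\alpha|x)-\tau(\alpha|c)/k=(\bar\alpha|x)$, and so
$\hR_{\bar\alpha}=S_{-c}\hR_\alpha S_c$. Therefore
\begin{equation}\label{eq:gauge}
 \bar R_\alpha=S_{\xi+\Lambda}^{-1}\,\hR_\alpha\,S_{\xi+r_\alpha\Lambda}.
\end{equation}
Take $\Lambda=w_{n-1}\rho$ in the $n$th factor of $\bar Y^\lambda$. The inner
shifts cancel, and \eqref{eq:ends} gives
\[
 \bar Y^\lambda=S_{\xi+\rho}^{-1}\,\hR_{t_\lambda}\,S_{\xi+w_\ell\rho}
 =\hR_{t_\lambda}t_\lambda=\hY^\lambda .
\]
This completes the proof.
\end{proof}

\section{Concluding Remarks}

The two conditions of the theorem play separate roles. The condition
$k\kappa=h^\vee_\mu$ closes the chain of characteristics: for any $\xi$, the
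operator $\hY^\lambda$ then preserves the type $(k,\xi+\rho)$. The condition
$\xi=-\bar\rho$ makes this characteristic zero and turns the finite simple
$R$-matrices into the symmetrizers \eqref{eq:proj}.

Formula \eqref{eq:gauge} also explains the modified $R$-matrices. The operator
$\bar R_\alpha$ is $\hR_\alpha$, with its source and target in Lemma
\ref{lm:basic} both shifted back to characteristic zero.

\appendix
\section{The Exceptional Cases}

We first determine when \eqref{eq:P} is a restriction.

\begin{lm}\label{lm:parity}
For $(a,b)\in N_\alpha$ the number $2ab/|\alpha|^2$ is an integer, with two
exceptions, in which it is $1/2$. Both occur in type $A^{(2)}_{2l}$: the pair
$(1,1)$ for long roots, and the pair $(\frac12,\frac12)$ for short roots.
\end{lm}

\begin{proof}
We use the description of $M$ in \cite[\S6.5]{Kac}. Roots and coroots of a
reduced finite root system are primitive in their lattices. In the untwisted
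types $M=\Qf$, so $a,b\in\Z$, and also $2/|\alpha|^2\in\Z$. In the twisted
types other than $A^{(2)}_{2l}$, $M$ is the finite root lattice, so $a\in\Z$
and $2b/|\alpha|^2\in\Z$.

In type $A^{(2)}_{2l}$ we have $M=\Qf=\bigoplus\Z\epsilon_i$ with orthonormal
$\epsilon_i$. Then \eqref{eq:N} gives $a=b=1$ for
$\bar\alpha=\pm\epsilon_i\pm\epsilon_j$, gives $a,b\in\{1,2\}$ for
$\bar\alpha=\pm2\epsilon_i$, and gives $a,b\in\{\frac12,1\}$ for
$\bar\alpha=\pm\epsilon_i$.
\end{proof}

The two exceptional pairs are those called $\phi^1_\alpha$ in \cite{Ko}. They
do not occur in the basic representation \cite[Theorem 5.1]{Ko}.

We now show that neither restriction in Theorem \ref{thm:main} can be dropped.
Take type $A^{(2)}_2$, so that $V=\C$ and $\Qf=M=\Z$. Let $\lambda=-1$. Then
$t_\lambda=r_1r_0$, and with $\alpha'=r_1\alpha_0$ we have $z_{\alpha_1}=2x$
and $z_{\alpha'}=x-\kappa\tau/2$. Write $\mu_i=\mu_{\alpha_i}$, so that
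$k\kappa=\mu_0+2\mu_1$. Let $f=\vartheta_3(x;\tau)^k$. This function is even,
has type $(k,0)$, and vanishes exactly on $x_*+L$, where $x_*=(1+\tau)/2$. By
\eqref{eq:proj},
\begin{gather*}
 \hY^\lambda f=\hR_{\alpha_1}g=(1+r_1)\bigl(H_{\alpha_1}(\mu_1)\,g\bigr),\\
 g=\hR_{\alpha'}t_\lambda f
  =H_{\alpha'}(\mu_0)f(x-\kappa\tau)-H_{\alpha'}(-2\mu_1)f(x).
\end{gather*}
In each example we keep one pair $(a,b)$ for each root, with $\zeta=1$.

\begin{enumerate}
\item Let $k$ be odd, let $\mu_0=\mu_1$ be real and irrational, and take the
pair $(1,1)$ for both roots. Since $f(x_*)=0$, only the first term of $g$
contributes at $x_*$, and $g(x_*)\ne0$. Formula \eqref{eq:res} for $\alpha_1$,
with $p=q=1$, shows that $\hY^\lambda f$ has a pole at $x_*$.

\item With the same $k$, $\mu_0$ and $\mu_1$, take $(1,2)$ for $\alpha_1$ and
$(\frac12,\frac12)$ for $\alpha'$. By \eqref{eq:res} with $p=q=\frac12$, the
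function $g$ has a pole at $x_1=x_*+\kappa\tau/2$. It is regular at $-x_1$, and
$H_{\alpha_1}(\mu_1)$ is finite at $\pm x_1$ and nonzero at $x_1$. So
$\hY^\lambda f$ has a pole at $x_1$.

\item Let $k=2$, $\mu_0=\frac12$ and $\mu_1=-i$, and take $(1,1)$ for both
roots. Here \eqref{eq:P} holds. As $\tau\to i$ we have $\mu_1\tau\to1$ and
$H_{\alpha_1}(\mu_1)\to-1$. Hence, for generic $x$,
\[
 \vartheta_1(-2\mu_1\tau;\tau)\,\hY^\lambda f\longrightarrow
 2\,\vartheta_1(i/2;i)\,f(x,i)\ne0 .
\]
Since $\vartheta_1(-2;i)=0$, the function $\hY^\lambda f$ has a pole along
$\tau=i$.
\end{enumerate}

\end{document}
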